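# A scalar Lyapunov function for orthogonal polynomials on a circular arc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all four parts of the Golinskii–Nevai–Van Assche theorem on reflection coefficients that converge to a nonzero constant. The proof is a single induction on one scalar quantity. In two supplements, the same method gives the optimal exponent at the ends of the arc, and the Szegő condition under summability alone, without sum rules or Lieb–Thirring inequalities.

## 1. The theorem and its earlier proofs

Let $\mu$ be a probability measure with infinite support on the unit circle. Let $\Phi_n$ be its monic orthogonal polynomials, $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$, and $a_n=\Phi_n(0)$. Fix $a,\tau\in\mathbb C$ with $0<|a|<1$ and $|\tau|=1$, and put
$$\varepsilon_k=|\tau^ka_k-a|,\qquad \rho=\cos\tfrac\alpha2=\sqrt{1-|a|^2}\quad(0<\alpha<\pi),\qquad I=(\alpha,2\pi-\alpha).$$
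Identify $\theta$ with the point $\bar\tau e^{i\theta}$. Let $w$ be the density of the absolutely continuous part of $\mu$ with respect to $d\theta$.

**Theorem A** (Golinskii, Nevai and Van Assche [1, Theorem 12]).

**(a)** If $\sum\varepsilon_k<\infty$, then $\mu$ is absolutely continuous on $I$, and $1/w$ is essentially bounded on compact subsets of $I$.

**(b)** If $\sum\varepsilon_k\log k<\infty$, then the Szegő condition holds:
$$\int_I|\log w(\theta)|\,\frac{\sin(\theta/2)\,d\theta}{\sqrt{\cos\alpha-\cos\theta}}<\infty .$$

**(c)** If $\sum_{k\le n}k\varepsilon_k\le B\log(n+1)$ for all $n$, then $w\ge D(\cos\alpha-\cos\theta)^\gamma$ a.e. on $I$, for some $D,\gamma>0$.

**(d)** If $\sum k\varepsilon_k<\infty$, then the same bound holds with $\gamma=1$.

The image of $\mu$ under $z\mapsto\tau z$ has monic polynomials $\tau^n\Phi_n(z/\tau)$, and hence coefficients $\tau^na_n$. **We may therefore assume $\tau=1$.** (The statement in [1] prints the rotation of the arc as $\tau$. This reduction, which is also the one used there, shows that it should be $\bar\tau$.)

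### Earlier work

The proof in [1] solves the constant-coefficient recurrence explicitly and introduces polynomials of the second kind. It compares the perturbed and unperturbed systems through a matrix variation-of-constants formula. Separate Gronwall-type arguments then treat the different hypotheses, and (c) requires an additional iterative lowering of exponents.

Peherstorfer and Steinbauer [2] treated asymptotically periodic coefficients. Part (a) also follows from the theory of bounded transfer matrices [3] or from generalized Prüfer variables [4]. These two arguments work away from the ends of the arc, whereas (b)–(d) concern the ends. The recent edge estimates of [5], for small and rapidly decaying perturbations, again use matrix comparison and Gronwall's inequality.

The strongest known form of (b) needs only $\sum\varepsilon_k<\infty$. It is a case of the periodic version of Nevai's conjecture proved by Damanik, Killip and Simon [6, Theorem 15.4]. Building on [7, 8], their proof uses a reduction to block Jacobi matrices, sum rules, and a critical Lieb–Thirring inequality.

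### What is new

**Section 2 is the complete proof of Theorem A.** We choose one linear combination $J_n=\Phi_n^*+c\Phi_n$. After normalization, the larger of $|J_n|$ and $|\Phi_n|/(n+1)$ cannot increase at an unperturbed step, and its increase at a perturbed step is estimated in one line. All four parts follow from this estimate.

The proof needs no comparison polynomials, second-kind polynomials, matrices, variation of constants, or iteration on exponents.

Sections 3 and 4 are supplements and are not needed for Theorem A.

- Section 3 improves $\gamma=1$ in (d) to the optimal $\gamma=\frac12$.
- Section 4 removes the logarithm from the hypothesis of (b). That statement is known from [6]. To my knowledge, the elementary proof is new.

Up to normalization, $J_n$ is a Prüfer variable as in [4], or an approximate Jost function in the sense of Geronimo and Case. A sum equivalent to our $h$ below occurs in [1, (44)], where it is derived from the matrix formula and used only for (b). The new device is the maximum in Step 2.

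### Standard facts

We use the following textbook facts, valid for every $\mu$ [9, §§1.5, 1.7].

**(F1)** $\Phi_n=z\Phi_{n-1}+a_n\Phi_{n-1}^*$ and $\Phi_n^*=\Phi_{n-1}^*+\bar a_nz\Phi_{n-1}$, with $|a_n|<1$.

**(F2)** For $|z|\le1$ we have $\Phi_n^*\ne0$ and $|\Phi_n|\le|\Phi_n^*|$, with equality when $|z|=1$.

**(F3)** (Bernstein–Szegő approximation.) Let $\kappa_n=\prod_{k\le n}(1-|a_k|^2)^{-1/2}$. Then $d\nu_n=d\theta/(2\pi\kappa_n^2|\Phi_n|^2)$ are probability measures that converge weakly to $\mu$.

The letter $C$ denotes positive constants independent of $n$ and of the point considered.

## 2. Proof of Theorem A

Each hypothesis implies $\sum\varepsilon_k<\infty$, which we assume throughout. For (c), this is the case $X=1$ of the elementary estimate (8) below.

### Step 1. Three scalar inequalities

For $\theta\in I$ put $\zeta=e^{i\theta/2}$, $z=\zeta^2$, $S=\sin\frac\theta2$, and
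$$s=\sqrt{S^2-|a|^2}=\sqrt{\tfrac12(\cos\alpha-\cos\theta)},\qquad c=\frac{i\zeta(S-s)}{a}.$$
The numbers
$$\lambda=1+ac=\zeta(\cos\tfrac\theta2-is),\qquad \tilde\lambda=z-ac=\zeta(\cos\tfrac\theta2+is)$$
have modulus $\rho$. Since $(S-s)(S+s)=|a|^2$, we have $(\lambda-z)c=z\bar a$ and
$$2(1-|c|)\ge1-|c|^2=\frac{2s}{S+s}\ge s. \tag{1}$$
With $J_n=\Phi_n^*+c\Phi_n$ and $d_n=a_n-a$, the recurrences (F1) therefore become
$$\begin{aligned}
J_n&=\lambda J_{n-1}+cd_n\Phi_{n-1}^*+z\bar d_n\Phi_{n-1},\\
\Phi_n&=\tilde\lambda\Phi_{n-1}+aJ_{n-1}+d_n\Phi_{n-1}^*.
\end{aligned}\tag{2}$$
Set $x_n=\rho^{-n}|\Phi_n|$, $y_n=2\rho^{-n-1}|J_n|$ and $\delta_n=4\varepsilon_n/\rho^2$. Because $|\Phi_n^*|=|\Phi_n|$, the triangle inequality and (1), (2) give
$$\begin{gathered}
|y_n-y_{n-1}|\le\delta_nx_{n-1},\qquad
x_n\le x_{n-1}+y_{n-1}+\delta_nx_{n-1},\\
sx_n\le y_n\le\tfrac4\rho\,x_n.
\end{gathered}\tag{3}$$

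### Step 2. The Lyapunov function

Think of $x_n$ as a distance and of $y_n$ as a bound on the speed. This suggests
$$N_n=\max\Big(y_n,\ \frac{x_n}{n+1}\Big).$$
We have $x_{n-1}+y_{n-1}\le(n+1)N_{n-1}$ and $x_{n-1}\le\min(n,1/s)N_{n-1}$. So (3) gives
$$\boxed{\,N_n\le N_{n-1}+\delta_nx_{n-1}\le\big(1+\delta_n\min(n,1/s)\big)N_{n-1}.\,}\tag{4}$$
Since $N_0\le4/\rho$, it follows that
$$y_n\le N_n\le\tfrac4\rho\,e^{h(1/s)},\qquad\text{where}\quad h(X)=\sum_{k\ge1}\delta_k\min(k,X).\tag{5}$$

### Step 3. Passing to the measure

The functions $y_n$ are continuous and positive on $I$, and $|y_n/y_{n-1}-1|\le\delta_n/s$ by (3). Hence they converge locally uniformly to a continuous positive function $y$. Also $K_n=\kappa_n\rho^n$ tends to some $K\in(0,\infty)$, because $\sum\big||a_k|^2-|a|^2\big|<\infty$.

The density of $\nu_n$ is $1/(2\pi K_n^2x_n^2)$. Bound it on both sides by the last inequalities in (3), and apply (F3) to nonnegative continuous functions with compact support in $I$. This gives
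$$C^{-1}s^2y^{-2}\,d\theta\le d\mu\le Cy^{-2}\,d\theta\qquad\text{on }I.\tag{6}$$
**This proves (a).** With (5), it also gives
$$w\ge C^{-1}s^2e^{-2h(1/s)}\qquad\text{a.e. on }I.\tag{7}$$

### Step 4. Reading off (b), (c) and (d)

**(d)** Here $h\le\sum k\delta_k<\infty$, so (7) is the claim.

**(c)** Put $B'=4B/\rho^2$. For $X\ge1$, termwise integration gives
$$h(X)=\int_1^\infty\sum_{k\le\xi X}k\delta_k\,\frac{d\xi}{\xi^2}\le B'\int_1^\infty\log(2\xi X)\,\frac{d\xi}{\xi^2}=B'(1+\log2X).\tag{8}$$
So (7) gives the claim with $\gamma=1+B'$.

**(b)** Substitute $\cos\frac\theta2=\rho\cos t$, $0<t<\pi$. Then $s=\rho\sin t$ and $S\,d\theta=2s\,dt$, so the claim is that $\log w\in L^1(dt)$. Since $\sin t\ge2t/\pi$ on $[0,\pi/2]$,
$$\int_0^\pi F(s)\,dt\le\frac\pi\rho\int_0^1F(\xi)\,d\xi\qquad\text{for every nonincreasing }F\ge0.\tag{9}$$
Now $\int_0^1h(1/\xi)\,d\xi=\sum\delta_k(1+\log k)<\infty$. Thus the negative part of $\log w$ is integrable, by (7) and (9).

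For the positive part, any $g\ge0$ satisfies $\log^+g\le sg+\log(1/s)$, so
$$\int_0^\pi\log^+g\,dt\le\frac12\int_Ig\,d\theta+\frac\pi\rho.\tag{10}$$
Taking $g=w$ completes the proof of Theorem A. ∎

*Remark.* Estimate (5) also gives $\kappa_n|\Phi_n|\le C\min(n+1,1/s)\,e^{h(1/s)}$. This contains both bounds of [1, Theorem 14].

## 3. First supplement: the optimal exponent

The limit $y$ determines $w$ exactly. Formulas of this kind are familiar from scattering theory. Here one follows directly from (F3).

**Proposition B.** If $\sum\varepsilon_k<\infty$, then $\mu$ has on $I$ the continuous positive density
$$w=\lim_{n\to\infty}\frac{1-|c|^2}{2\pi\kappa_n^2|J_n|^2}=\frac{2(1-|c|^2)}{\pi K^2\rho^2y^2}.\tag{11}$$
Consequently (c) holds with $\gamma=\frac12+4B/\rho^2$, and (d) holds with $\gamma=\frac12$. The latter exponent is optimal for every $a$.

*Proof.* Let $b_n=\Phi_n/\Phi_n^*$, which has modulus one on the circle. Expanding the Poisson kernel gives
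$$\frac{(1-|c|^2)\,d\theta}{2\pi\kappa_n^2|J_n|^2}=\frac{1-|c|^2}{|1+cb_n|^2}\,d\nu_n=\Big(1+2\operatorname{Re}\sum_{j\ge1}(-cb_n)^j\Big)d\nu_n.\tag{12}$$
For $j\ge1$, $m\in\mathbb Z$ and $n>-m$, (F2) and the mean value property give
$$\int z^mb_n^j\,d\nu_n=\frac1{2\pi\kappa_n^2}\int_0^{2\pi}\frac{z^{m+n}\Phi_n^{j-1}}{(\Phi_n^*)^{j+1}}\,d\theta=0.$$
By uniform approximation, $\int gb_n^j\,d\nu_n\to0$ for every continuous $g$ on the circle.

Integrate (12) against a continuous $f$ with compact support in $I$. Each term with $j\ge1$ tends to zero, and these terms are dominated by a geometric series because $\max_{\operatorname{supp}f}|c|<1$. So the integral tends to $\int f\,d\mu$. The densities on the left of (12) converge locally uniformly by Step 3, which proves (11).

By (1) and (5), $w\ge C^{-1}s\,e^{-2h(1/s)}$. This gives the stated exponents as in Step 4.

Finally, if $a_n\equiv a$, then (11) reads $w=(1-|c|^2)/(2\pi|1+c|^2)$. The function $c$ takes different values at the two ends of $I$. At an end where $c\ne-1$, the density is comparable to $s$, so no exponent below $\frac12$ is possible. ∎

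## 4. Second supplement: the Szegő condition under summability alone

**Theorem C.** If $\sum\varepsilon_k<\infty$, then the conclusion of (b) holds.

We replace the weight $1/(n+1)$ in $N_n$ by one that responds to the perturbation:
$$r_0=1,\qquad r_n=\frac{r_{n-1}}{1+r_{n-1}}+\delta_n,\qquad M_n=\max(y_n,r_nx_n).$$
If all $\delta_n$ vanish, then $r_n=1/(n+1)$. Letting the perturbation set the length scale is in the spirit of Weidl [10]. We shall prove
$$\int_0^\pi\log\frac{M_n}{M_{n-1}}\,dt\le C\delta_n.\tag{13}$$

**Why (13) suffices.** Summing (13) bounds $\int\log M_n\,dt$ from above, uniformly in $n$. The negative parts also have bounded integrals. Indeed, $M_n\ge sx_n$, and (10) applies to $g=x_n^{-2}$, since $\int_Ix_n^{-2}\,d\theta\le2\pi K_n^2$ by (F3).

Hence $\sup_n\int\log^+y_n\,dt<\infty$. Fatou's lemma gives $\log^+y\in L^1(dt)$, and then (6) and (10) give $\log w\in L^1(dt)$.

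*Proof of (13).* Fix $n$ and write $r=r_{n-1}$, $\delta=\delta_n$, $d=d_n$ and $u=r+\delta$. Note that $\delta\le8/\rho^2$.

**1. The region $s\le u$.** We have $\frac r{1+r}(x_{n-1}+y_{n-1})\le M_{n-1}$, and $x_n\le Cx_{n-1}$ by (3). As in Step 2,
$$M_n\le M_{n-1}+C\delta x_{n-1}\le\Big(1+\frac{C\delta}{\max(s,r)}\Big)M_{n-1}.$$
By (9), this region contributes at most a constant times
$$\int_0^\delta\log\Big(1+\frac{C\delta}\xi\Big)d\xi+\int_\delta^{\delta+r}\frac{C\delta}r\,d\xi=O(\delta).$$
If $u\ge\rho$, we are done. Otherwise the remaining region is $t_0<t<\pi-t_0$, where $\rho\sin t_0=u$ and $0<t_0<\pi/2$.

**2. The region $s>u$.** Here $r_{n-1},r_n<s$, so $M_{n-1}=y_{n-1}$ and $M_n=y_n$ by (3). Define
$$R_k=\frac{J_k}{\lambda J_{k-1}},\qquad G_k=\frac{\Phi_k}{J_k},\qquad G_*=\frac a{\lambda-\tilde\lambda}=\frac{ia}{2\zeta s},\qquad H_k=G_k-G_*.$$
Then $M_n/M_{n-1}=|R_n|$. By (2),
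$$R_n-1=\frac{cd}\lambda+EG_*+EH_{n-1},\qquad\text{where}\quad E=\frac{z\bar d-c^2d}\lambda.$$

We use $\log|R_n|\le\operatorname{Re}(R_n-1)+\frac12|R_n-1|^2$. By (1) and (2), $|R_n-1|\le\delta/s$. Since $\int_{s>u}s^{-2}\,dt\le C/u$, the quadratic term contributes at most $C\delta^2/u\le C\delta$.

The term $cd/\lambda$ is $O(\delta)$. Next, $\lambda=\rho\zeta e^{-it}$ and $ac^2=-z\bar a|c|^2$, so
$$EG_*=\frac{ie^{it}}{2\rho s}\Big(2\operatorname{Re}(\bar ad)-(1-|c|^2)\bar ad\Big).$$
Its real part is $O(\delta)$, because $\operatorname{Re}(ie^{it})=-s/\rho$ and $1-|c|^2\le2s/|a|$. It remains to prove
$$\Big|\int_{t_0}^{\pi-t_0}EH_{n-1}\,dt\Big|\le C\delta.\tag{14}$$

**3. Analytic continuation.** In the strip $0<\operatorname{Re}t<\pi$, the function $s=\rho\sin t$ has positive real part. Hence the principal root $S=\sqrt{s^2+|a|^2}$ is analytic there, with $\operatorname{Re}S>0$. The formulas $\zeta^{\pm1}=\rho\cos t\pm iS$ continue $\zeta,z,c,\lambda,\tilde\lambda$ analytically. The identities (2) persist, and $\tilde\lambda/\lambda=e^{2it}$.

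Let $T$ be the closed triangle with vertices $0$, $\pi$ and $(1+i)\pi/2$, with the points $0$ and $\pi$ removed. On $T$ put
$$\sigma=\rho\sin(\operatorname{Re}t)\le\min(1,\operatorname{Re}s).$$
There $\operatorname{Im}(\zeta-\zeta^{-1})>0$, which gives $\operatorname{Im}\zeta>0$. Then $\operatorname{Im}(\zeta+\zeta^{-1})\le0$ gives $|\zeta|\le1$. With $p=S+s$ we have $c=i\zeta\bar a/p$ and $2s=p-|a|^2/p$, so
$$1-|c|^2\ge1-\frac{|a|^2}{|p|^2}=\frac{2\operatorname{Re}s}{\operatorname{Re}p}\ge\frac\sigma C.$$

By (F2), $J_k$ has no zeros in $T$, and $|\Phi_k|\le|\Phi_k^*|\le C|J_k|/\sigma$. Also $|\lambda|\ge1-|a|$ and $|\zeta^{-1}|\le C$. Therefore, on $T$ and uniformly in $k$,
$$|E|\le C\delta,\qquad |G_k|+|G_*|\le C/\sigma,\qquad |R_k-1|\le C\delta_k/\sigma.$$
The second identity in (2) gives $R_kG_k=e^{2it}G_{k-1}+a/\lambda+O(\delta_k/\sigma)$, while $G_*=e^{2it}G_*+a/\lambda$. Thus, for a constant $C_0$ depending only on $a$,
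$$|H_k|\le\frac{C_0}\sigma,\qquad |H_k-e^{2it}H_{k-1}|\le\frac{C_0\delta_k}{\sigma^2}\qquad\text{on }T.\tag{15}$$

**4. Moving the contour.** On the two slanted sides of $T$ we have $\operatorname{Im}t\ge\sigma$, so $|e^{2it}|\le1/(1+\sigma)$. By (15), the numbers $\eta_k=\sigma^2|H_k|/C_0$ satisfy $\eta_k\le\sigma\le1$ there, and
$$\eta_k\le\frac{\eta_{k-1}}{1+\sigma}+\delta_k\le\frac{\eta_{k-1}}{1+\eta_{k-1}}+\delta_k.$$
This is the recursion defining $r_k$, and its right side increases with $\eta_{k-1}$. By induction $\eta_k\le r_k$. In particular, $|H_{n-1}|\le C_0r/\sigma^2$ on the slanted sides.

By Cauchy's theorem, we may replace the segment in (14) by the path that rises vertically from $t_0$, follows the slanted sides, and descends vertically to $\pi-t_0$.

- The vertical pieces have length $t_0\le Cu$, and $|H_{n-1}|\le C_0/u$ on them.
- On the slanted pieces, $\int|H_{n-1}|\,|dt|\le Cr/u\le C$.

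Since $|E|\le C\delta$, this proves (14), hence (13) and Theorem C. ∎

## References

1. L. Golinskii, P. Nevai, W. Van Assche, *Perturbation of orthogonal polynomials on an arc of the unit circle*, J. Approx. Theory 83 (1995); arXiv:math/9510211.
2. F. Peherstorfer, R. Steinbauer, *Asymptotic behaviour of orthogonal polynomials on the unit circle with asymptotically periodic reflection coefficients*, J. Approx. Theory 88 (1997).
3. L. Golinskii, P. Nevai, *Szegő difference equations, transfer matrices and orthogonal polynomials on the unit circle*, Comm. Math. Phys. 223 (2001).
4. M. Lukic, D. C. Ong, *Generalized Prüfer variables for perturbations of Jacobi and CMV matrices*, arXiv:1409.7116.
5. M. Aloisio, C. R. de Oliveira, M. Pigossi, *Quantitative spectral stability and sharp Fourier estimates for periodic CMV matrices with decaying perturbations*, arXiv:2610.12856.
6. D. Damanik, R. Killip, B. Simon, *Perturbations of orthogonal polynomials with periodic recursion coefficients*, Ann. of Math. 171 (2010); arXiv:math/0702388.
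7. R. Killip, B. Simon, *Sum rules for Jacobi matrices and their applications to spectral theory*, Ann. of Math. 158 (2003); arXiv:math-ph/0112008.
8. D. Hundertmark, B. Simon, *Lieb–Thirring inequalities for Jacobi matrices*, J. Approx. Theory 118 (2002); arXiv:math-ph/0112027.
9. B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory*, American Mathematical Society, 2005.
10. T. Weidl, *On the Lieb–Thirring constants $L_{\gamma,1}$ for $\gamma\ge1/2$*, Comm. Math. Phys. 178 (1996).
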